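# The maximum likelihood degree of series-parallel Gaussian graphical models, and monotonicity under induced minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum likelihood (ML) degree of the Gaussian graphical model of every graph with no $K_4$ minor. The known formulas for cycles and for $K_{2,k}$ are special cases. More generally, we compute the effect of replacing an edge of an arbitrary graph by a series-parallel network. We also prove that the ML degree and the Galois group of the likelihood equations are monotone under induced minors. It follows that the maximum likelihood estimator is expressible by radicals only for chordal graphs. The same argument proves two conjectures on Hüsler–Reiss models.

## 1. Introduction

Graphs are finite, nonempty and simple unless called multigraphs. A *model* is a linear space $L$ of complex symmetric matrices, or quadratic forms, that is spanned by real matrices and contains a positive definite one. Let $L^\circ$ be its set of invertible elements. The critical points of the log-likelihood $\log\det K-\operatorname{tr}(SK)$ form the fibre over $\operatorname{tr}(S\,\cdot)$ of
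$$\varphi_L:L^\circ\to L^*,\qquad K\mapsto \operatorname{tr}(K^{-1}\,\cdot).$$
At a real positive definite $K$, the differential of $\varphi_L$ is the form $-\operatorname{tr}(K^{-1}AK^{-1}B)$, which is negative definite on real matrices. So $\varphi_L$ is étale there.

The *ML degree* $m(L)$ is the degree of $\varphi_L$. We write $\operatorname{Gal}(L)$ for its monodromy group, which is the Galois group of the Galois closure of $\mathbb C(L)/\mathbb C(L^*)$.

For a graph $G$, let $L_G$ be the space of symmetric matrices whose off-diagonal entries vanish at the non-edges. Put $m(G)=m(L_G)$ and $\operatorname{Gal}(G)=\operatorname{Gal}(L_G)$. Finally, set
$$\mu(n)=(n-3)2^{n-2}+1 .$$

### 1.1. Previously known results

- Sturmfels and Uhler [SU] showed that $m$ is multiplicative over clique sums. In particular, chordal graphs have $m=1$.
- Uhler [U] proved $m(K_{2,k})=2k+1$ for $k\ge2$.
- Améndola, Dinu, Michałek and Vodička [ADMV] proved that $m$ is monotone under induced subgraphs. They completed the proof that $m(G)=1$ only for chordal $G$, and showed $m(C_n)\ge\mu(n)$.
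- Dinu and Vodička [DV] proved $m(C_n)=\mu(n)$, as conjectured in [DSS, §7.4].
- Metya [M] computed $m(G)$ when $G$ becomes chordal after adding one edge, or several non-interacting edges. That paper also proves invariance under certain clique blow-ups.

### 1.2. Exact formulas

A *network* is a multigraph with two terminals that is built from single edges by two operations. The *parallel composition* $N_1\parallel N_2$ identifies the two pairs of terminals. The *series composition* $N_1\cdot N_2$ identifies the second terminal of $N_1$ with the first terminal of $N_2$, and keeps the other two as terminals.

Along such a construction we define a vector $(r,d,a,b)$. We also write it in the coordinates
$$M=r+d-2b,\qquad w=2(r-a-b),\qquad u=w+2d,\qquad v=r+u-M. \tag{1}$$
The inverse change of coordinates is $r=M-u+v$, $d=(u-w)/2$, $b=(r+d-M)/2$, $a=r-b-w/2$. The rules are
$$
\begin{aligned}
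\text{single edge:}\quad &(r,d,a,b)=(0,1,0,0),\\
N_1\parallel N_2:\quad &(r,d,a,b)=(r_1r_2,\ r_1d_2+r_2d_1,\ a_1a_2,\ a_1b_2+a_2b_1),\\
N_1\cdot N_2:\quad &(M,w,u,v)=(M_1M_2,\ w_1w_2,\ u_1u_2,\ u_1v_2+u_2v_1).
\end{aligned}\tag{2}
$$

**Theorem A.** *If a network $N$ is a simple graph, then $m(N)=M(N)$.*

A graph has no $K_4$ minor, or equivalently has treewidth at most two, exactly when each of its blocks with an edge is a network [D]. Since $m$ is multiplicative over blocks, Theorem A determines the ML degree of all these graphs. Given the decomposition, it takes a linear number of arithmetic operations.

The path $P_\ell$ with $\ell$ edges has $(M,w,u,v)=(1,0,2^\ell,\ell2^{\ell-1})$, and therefore
$$(r,d,a,b)=\bigl(\mu(\ell+1),\ 2^{\ell-1},\ \mu(\ell),\ (\ell-1)2^{\ell-2}\bigr).$$
The parallel rule now gives a closed formula.

**Corollary.** *Let $\Theta(\ell_1,\dots,\ell_k)=P_{\ell_1}\parallel\dots\parallel P_{\ell_k}$, where at most one $\ell_i$ equals $1$. Its ML degree is*
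$$\prod_i\mu(\ell_i+1)+\sum_i2^{\ell_i-1}\Bigl(\prod_{j\ne i}\mu(\ell_j+1)-(\ell_i-1)\prod_{j\ne i}\mu(\ell_j)\Bigr).$$

The cases $\Theta(1,n-1)$ and $\Theta(2,\dots,2)$ are the theorems of Dinu–Vodička and Uhler. Our proof uses neither. The graphs $\Theta(2,2,3)$, $\Theta(2,3,3)$ and $\Theta(3,3,3)$ have ML degrees $29$, $113$ and $401$.

The next theorem has no restriction on treewidth.

**Theorem B.** *Let $e$ be an edge of an arbitrary graph $G$. Let $N$ be a simple network with vector $(r,d,a,b)$, and put $c=r-a-b$. Write $G[N]$ for the graph obtained by replacing $e$ by $N$. Then*
$$m(G[N])=a\,m(G-e)+(d-2b-4c)\,m(G)+b\,m(G[P_2])+c\,m(G[P_2\parallel P_2]).$$
*In particular, subdividing $e$ into $\ell$ edges gives*
$$m(G[P_\ell])=\mu(\ell)\,m(G-e)-(\ell-2)2^{\ell-1}m(G)+(\ell-1)2^{\ell-2}m(G[P_2]).$$

### 1.3. Monotonicity and its consequences

An *induced minor* is obtained by deleting vertices and contracting edges, merging any parallel edges that arise. The next theorem strengthens both the monotonicity theorem and the characterization of chordal graphs in [ADMV].

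**Theorem C.** *If $H$ is an induced minor of $G$, then $m(H)\le m(G)$, and $\operatorname{Gal}(H)$ is a subquotient of $\operatorname{Gal}(G)$. If $G$ is not chordal, then the symmetric group $\mathfrak S_5$ is a subquotient of $\operatorname{Gal}(G)$. Hence the maximum likelihood estimator, as a function of $S$, is expressible by radicals if and only if $G$ is chordal.*

For a connected graph $G=(V,E)$ with $|V|\geq 2$, let $\Lambda_G$ be the span of the forms
$$q_{ij}=(x_i-x_j)^2,\qquad ij\in E,$$
on $\mathbb C^V/\mathbb C(1,\dots,1)$. This is the Hüsler–Reiss graphical model. Its determinant is the spanning tree polynomial of $G$, and $m(\Lambda_G)$ is called the extremal ML degree.

It is known that $m(\Lambda_G)=1$ for chordal $G$ [HES; CMS, Theorem 2.9], and that $m(\Lambda_{C_n})=2^{n-1}-n$ [CMS, Theorem 2.13].

**Theorem D.** *Among connected graphs with at least two vertices, $m(\Lambda_G)$ is monotone under induced minors. Moreover:*

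1. *$m(\Lambda_G)=1$, that is, the spanning tree polynomial is homaloidal, if and only if $G$ is chordal;*
2. *$m(\Lambda_G)\le m(G)$.*

Part 1 was conjectured by Cox, Misra and Semnani [CMS] and is mentioned as open in [ADMV] and [ACGR]. Part 2 was conjectured by Améndola, Coons, Grosdos and Röttger [ACGR, Conjecture 4.12].

## 2. The ML degree as an Euler characteristic of matrix completions

We use integration of integer-valued constructible functions against the compactly supported Euler characteristic $\chi$; see [V]. For complex varieties, $\chi$ equals the ordinary Euler characteristic. All integrals below are of this kind.

We use two standard facts. Fubini's theorem holds for every morphism of complex varieties, and a variety with a fixed-point-free $\mathbb C^*$-action has $\chi=0$. We write $\delta_p$ for the indicator function of $p\in\mathbb C$, and $[\,\cdot\,]$ for the indicator of a condition.

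We also use the theorem of Dimca and Papadima [DP, Theorem 1]. If $h$ is a nonconstant homogeneous polynomial on $\mathbb C^k$, then its projective gradient map has degree
$$(-1)^{k-1}\chi\{x\in\mathbb C^k: h(x)\ne0,\ \lambda(x)=1\},$$
where $\lambda$ is a generic linear form.

The map $\varphi_L$ is nowhere zero and homogeneous of degree $-1$. It therefore has the same degree as its projectivization, which is the gradient map of $\det|_L$. Thus, for generic $S$,
$$m(L)=(-1)^{\dim L-1}\chi\{K\in L^\circ:\operatorname{tr}(KS)=1\}. \tag{3}$$
For earlier connections between ML degrees and Euler characteristics, see [DMS]. We transfer (3) to covariance matrices by a Radon transform argument in the style of [S].

**Proposition 1.** *For a model $L$ and generic $S$,*
$$m(L)=(-1)^{\operatorname{codim}L}\,\chi\{\Sigma\in S+L^\perp:\det\Sigma\ne0\}.$$

*Proof.* Let $U$ be the variety of all invertible symmetric matrices of the given size, and let $D=\dim U$. We claim that for every symmetric $K$ and every $c\in\mathbb C$,
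$$\chi\{\Sigma\in U:\operatorname{tr}(K\Sigma)=c\}=(-1)^{D-1}[\det K\ne0]\,[c\ne0]. \tag{4}$$

If $c=0$, scaling $\Sigma$ is a fixed-point-free action on this set.

If $K$ is singular, we may assume after a congruence that its last row and column vanish. Then $\mathbb C^*$ acts on the set through congruence by $\operatorname{diag}(1,\dots,1,t)$. This multiplies $\det\Sigma$ by $t^2$, so there are no fixed points.

Finally, all pairs with $K$ invertible and $c\ne0$ give isomorphic sets. Their Euler characteristic is given by (3) for the full space of symmetric matrices, whose ML degree is $1$. This proves (4).

Now consider
$$Y=\{(K,\Sigma)\in L\times U:\operatorname{tr}(K(S-\Sigma))=1\}.$$
The fibre over $\Sigma$ is empty if $\Sigma\in S+L^\perp$, and is an affine space otherwise. Since $\chi(U)=0$, we get
$$\chi(Y)=-\chi\bigl(U\cap(S+L^\perp)\bigr).$$
Projecting to $K$ instead, and using (4), $\chi(L^\circ)=0$ and (3), we get
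$$\chi(Y)=(-1)^{D-1}\chi\{K\in L^\circ:\operatorname{tr}(KS)\ne1\}=-(-1)^{D-\dim L}m(L).$$
Comparing the two expressions proves the proposition. ∎

For a finite nonempty set $V$, let $R_V$ be the affine space of complex symmetric $V\times V$ matrices with unit diagonal. For a constructible function $\Phi$ on $R_V$, put
$$\langle\Phi\rangle_V=(-1)^{\binom{|V|}2}\int_{\{\Sigma\in R_V:\ \det\Sigma\ne0\}}\Phi .$$
Congruence by invertible diagonal matrices preserves $L_G^\perp$, so in Proposition 1 we may normalize $S$ to have unit diagonal. Also $\operatorname{codim}L_G=\binom{|V|}2-|E|$. Hence, for generic edge data $(S_e)\in\mathbb C^E$,
$$m(G)=\Bigl\langle\prod_{e=ij\in E}\bigl(-\delta_{S_e}(\Sigma_{ij})\bigr)\Bigr\rangle_V. \tag{5}$$

## 3. Series and parallel reductions

### 3.1. Integrating out a vertex

**Lemma 2.** *Let $q$ be a quadratic form of rank $\rho$ on $\mathbb C^k$, let $\lambda$ be a linear form, and let $c\in\mathbb C$. The set $\{c+\lambda-q\ne0\}$ has Euler characteristic $0$ if $\lambda$ does not vanish on the radical of $q$. It has Euler characteristic $(-1)^\rho[c\ne0]$ if $\lambda=0$.*

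*Proof.* In the first case the set is isomorphic to $\mathbb C^*\times\mathbb C^{k-1}$. Suppose $\lambda=0$. If $c=0$, scaling acts without fixed points. If $c\ne0$, the complement $\{q=c\}$ is homotopy equivalent to the sphere $S^{\rho-1}$, and is empty when $\rho=0$. Its Euler characteristic is $1-(-1)^\rho$. ∎

Throughout, $\sigma$ and $\tau$ denote signs $\pm1$. Let
$$\Delta(x,y,z)=1-x^2-y^2-z^2+2xyz$$
be the determinant of the symmetric $3\times3$ matrix with unit diagonal and off-diagonal entries $x,y,z$. For constructible functions $f_1,f_2$ on $\mathbb C$, define
$$
\begin{aligned}
(f_1\star f_2)(z)&=\iint_{\Delta(x,y,z)\ne0}f_1(x)f_2(y)\qquad(z\ne\pm1),\\
(f_1\star f_2)(\sigma)&=-\int_{x\ne\pm1}f_1(x)f_2(\sigma x),\\
\beta_\sigma(f_1,f_2)&=\iint_{y\ne\sigma x}f_1(x)f_2(y).
\end{aligned}
$$
For distinct $s,t\in V$, let $\iota_\sigma:R_{V\setminus t}\to R_V$ extend a matrix so that row $t$ is $\sigma$ times row $s$.

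**Lemma 3.** *Let $V^+=V\sqcup\{o\}$. Let $\Phi$ be a constructible function on $R_V$, viewed also as a function on $R_{V^+}$.*

*(a) For $s\in V$ and a constructible function $f$ on $\mathbb C$,*
$$\langle\Phi\, f(\Sigma_{so})\rangle_{V^+}=-\Bigl(\int_{x\ne\pm1}f\Bigr)\langle\Phi\rangle_V .$$

*(b) For distinct $s,t\in V$,*
$$\langle\Phi\, f_1(\Sigma_{so})f_2(\Sigma_{to})\rangle_{V^+}=\langle\Phi\,(f_1\star f_2)(\Sigma_{st})\rangle_V-\sum_\sigma\beta_\sigma(f_1,f_2)\langle\Phi\circ\iota_\sigma\rangle_{V\setminus t}.$$

*Proof.* Let $n=|V|$. Write a matrix in $R_{V^+}$ as $A\in R_V$ bordered by a column $\eta\in\mathbb C^V$. Its determinant is $\det A-\eta^T\operatorname{adj}(A)\eta$.

Fix $A$ and $x=\eta_s$. In (b), also fix $y=\eta_t$. Then $\eta$ ranges over a coset of the subspace $W$ on which these coordinates vanish. We compute the Euler characteristic $\omega$ of the part of this coset where the determinant is nonzero.

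*Suppose $A$ is invertible.* Let $B$ be the bilinear form with matrix $A^{-1}$, so that the condition is $1-B(\eta,\eta)\ne0$. The columns $A_i$ of $A$ satisfy $B(A_i,\eta)=\eta_i$ and $B(A_i,A_j)=A_{ij}$.

In (a), $W$ is the $B$-orthogonal complement of $A_s$, so it is nondegenerate. Writing $\eta=xA_s+\eta'$ with $\eta'\in W$, the condition becomes $1-x^2-B(\eta',\eta')\ne0$. Lemma 2 gives $\omega=(-1)^{n-1}[x\ne\pm1]$.

In (b), $W$ is the $B$-orthogonal complement of the span of $A_s$ and $A_t$. Put $z=A_{st}$.

- If $z\ne\pm1$, then $W$ is nondegenerate, and the coset contains a vector $\eta_0$ in the span of $A_s$ and $A_t$. By the Schur complement formula, $1-B(\eta_0,\eta_0)=\Delta(x,y,z)/(1-z^2)$. Thus $\omega=(-1)^{n-2}[\Delta(x,y,z)\ne0]$.
- If $z=\sigma$, then the radical of $W$ is spanned by $A_t-\sigma A_s$, and $B(A_t-\sigma A_s,\eta)=y-\sigma x$. Lemma 2 gives $\omega=0$ unless $y=\sigma x$. In that case the coset contains $xA_s$, and $B|_W$ has rank $n-3$. Thus $\omega=(-1)^{n-3}[y=\sigma x]\,[x\ne\pm1]$.

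The signs in $\langle\cdot\rangle_{V^+}$ and $\langle\cdot\rangle_V$ differ by $(-1)^n$. By Fubini, the invertible matrices $A$ contribute the right side of (a) and the first term on the right side of (b).

*Suppose $A$ is singular.* If its corank is at least two, the bordered determinant vanishes identically. If its kernel is spanned by a vector $k$, then $\operatorname{adj}(A)$ is a nonzero multiple of $kk^T$, and the condition is $k^T\eta\ne0$. Hence $\omega=0$ unless $k$ is supported on the fixed coordinates.

In (a) this is impossible, because $A_{ss}=1$. In (b) it happens exactly when $A=\iota_\sigma(A')$ for a sign $\sigma$ and an invertible $A'\in R_{V\setminus t}$. Then $\omega=[y\ne\sigma x]$. Since $\binom{n+1}2-\binom{n-1}2$ is odd, these matrices contribute the last term of (b). ∎

### 3.2. Weighted multigraphs

The last term in Lemma 3(b) identifies two vertices. To iterate the lemma, we allow edge weights that record such identifications.

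A *weight* is a triple $(f,b_+,b_-)$, where $f$ is a constructible function on $\mathbb C$ and $b_\pm\in\mathbb Z$. Let $H=(V,E)$ be a loopless multigraph with weights $(f_e,b_{e,+},b_{e,-})$.

A *signed forest* is a set $F\subseteq E$ containing no cycle, together with signs $(\sigma_e)_{e\in F}$. Two parallel edges count as a cycle. Choose a set $V_F$ of representatives of the components of $(V,F)$. Let $\iota_F:R_{V_F}\to R_V$ be the unique extension in which row $i$ is $\sigma_e$ times row $j$ for every $e=ij\in F$. Define
$$Z(H)=\sum_{\text{signed forests }F}\ \prod_{e\in F}(-b_{e,\sigma_e})\ \Bigl\langle\Bigl(\prod_{e=ij\notin F}f_e(\Sigma_{ij})\Bigr)\circ\iota_F\Bigr\rangle_{V_F}.$$
Changing the representatives only relabels rows and columns and changes their signs, so $Z(H)$ is well defined. It has three immediate properties:

- It is linear in the weight of each edge.
- Giving an edge the weight $(1,0,0)$ is the same as deleting it.
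- By (5), a simple graph $G$ with weights $(-\delta_{S_e},0,0)$ and generic data has $Z(G)=m(G)$.

**Lemma 4.** *Let edges $e_1,e_2$ have weights $(f_i,b_{i,+},b_{i,-})$. The following operations preserve $Z$.*

*(P) If $e_1,e_2$ are parallel, replace them by one edge of weight*
$$f=f_1f_2,\qquad b_\sigma=b_{1,\sigma}f_2(\sigma)+b_{2,\sigma}f_1(\sigma).$$

*(S) If $e_1=so$ and $e_2=to$ are the only edges at $o$, and $s\ne t$, replace them and $o$ by a new edge $st$ of weight*
$$
\begin{aligned}
f(z)&=(f_1\star f_2)(z)-\sum_\tau\bigl(b_{1,\tau}f_2(\tau z)+b_{2,\tau}f_1(\tau z)\bigr),\\
b_\sigma&=\beta_\sigma(f_1,f_2)-\sum_\tau b_{1,\tau}b_{2,\sigma\tau}.
\end{aligned}
$$

*Proof.* (P) A forest contains at most one of the two edges. If it contains one with sign $\sigma$, the function on the other is evaluated at $\sigma$. This gives the stated weight.

(S) Fix a signed forest $F'$ on the other edges. Let $V'$ be a set of representatives of its components other than $\{o\}$. Let $\Phi$ be the product of the factors from the other edges, as a function on $R_{V'}$. We sum over the extensions of $F'$ by subsets of $\{e_1,e_2\}$.

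Suppose first that $s$ and $t$ lie in different components of $F'$, and take both as representatives.

- The extension using neither edge is evaluated by Lemma 3(b).
- The extension using only $e_1$, with sign $\tau$, contributes $-b_{1,\tau}\langle\Phi f_2(\tau\Sigma_{st})\rangle_{V'}$. The case of $e_2$ is symmetric.
- The extension using both edges, with signs $\tau$ and $\sigma\tau$, contributes $b_{1,\tau}b_{2,\sigma\tau}\langle\Phi\circ\iota_\sigma\rangle_{V'\setminus t}$.

The total is
$$\langle\Phi f(\Sigma_{st})\rangle_{V'}-\sum_\sigma b_\sigma\langle\Phi\circ\iota_\sigma\rangle_{V'\setminus t}.$$
This is the sum over the extensions of $F'$ in the reduced multigraph.

Suppose next that $s$ and $t$ lie in the same component. Take $s$ as its representative, so that row $t$ is $\sigma$ times row $s$ for some $\sigma$. By Lemma 3(a), the extension using neither edge contributes $(f_1\star f_2)(\sigma)\langle\Phi\rangle_{V'}$. The extensions using one edge contribute as before, with $\Sigma_{st}=\sigma$. No forest extending $F'$ uses both edges. The total is $f(\sigma)\langle\Phi\rangle_{V'}$. This again agrees with the reduced multigraph, where the new edge cannot be added to $F'$. ∎

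## 4. Proofs of Theorems A and B

We parametrize correlations by $J(\alpha)=(\alpha+\alpha^{-1})/2$, where $\alpha\in\mathbb C^*$. This is the complex form of the angle parametrization used for positive definite completion of cycles [BJT].

Let $N$ be a network, and write its edge data as $S_e=J(\alpha_e)$. For generic data,
$$\prod_e\alpha_e^{k_e}\ne\pm1\quad\text{for every nonzero }k\in\{-1,0,1\}^{E(N)}. \tag{6}$$
Let $\Gamma_N$ be the finite set of all numbers $\pm\prod_e\alpha_e^{k_e}$ with $k_e\in\{-1,0,1\}$. It contains $\pm1$ and is closed under negation and inversion.

**Proposition 5.** *Assume (6), and give each edge of $N$ the weight $(-\delta_{S_e},0,0)$. The operations of Lemma 4 reduce $N$ to a single edge of weight $(f,b,b)$, where*
$$f=r\ \text{ outside }J(\Gamma_N),\qquad f(1)=f(-1)=a,\qquad \sum_{z\ne\pm1}(r-f(z))=d,$$
*and $(r,d,a,b)$ is given by (2).*

*Proof.* The claim is clear for a single edge. Suppose $N$ is composed of $N_1$ and $N_2$, and that the claim holds for both. By (6),
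$$\Gamma_{N_1}\cap\Gamma_{N_2}=\{\pm1\},\qquad \Gamma_{N_1}\Gamma_{N_2}=\Gamma_N.$$
In particular, for each $\sigma$, there is no $x\ne\pm1$ with both $f_1(x)\ne r_1$ and $f_2(\sigma x)\ne r_2$. The parallel case follows at once from (P).

For the series case, put
$$e_i=r_i-a_i,\qquad h_i=r_i+d_i-2a_i,\qquad p=r_1r_2+r_1d_2+r_2d_1.$$
Since $\chi(\mathbb C\setminus\{\pm1\})=-1$, we have
$$\int_{\mathbb C}f_i=-h_i,\qquad \int_{x\ne\pm1}f_1(x)f_2(\sigma x)=-p.$$
Hence $(f_1\star f_2)(\sigma)=p$ and $\beta_\sigma(f_1,f_2)=h_1h_2+p-2a_1a_2$. By (S), the numbers $f(\sigma)$ and $b_\sigma$ do not depend on $\sigma$. They are
$$a=p-2b_1a_2-2b_2a_1,\qquad b=h_1h_2+p-2a_1a_2-2b_1b_2. \tag{7}$$

Next let $z=J(\theta)\ne\pm1$. The invertible linear substitution
$$x=(\alpha+\alpha')/2,\qquad y=(\theta^{-1}\alpha+\theta\alpha')/2$$
gives $\Delta=(1-z^2)(1-\alpha\alpha')$. So $\alpha\mapsto(J(\alpha),J(\theta/\alpha))$ is an isomorphism from $\mathbb C^*$ onto the conic $\Delta(x,y,z)=0$.

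The function $g_i=r_i-f_i\circ J$ is supported on $\Gamma_{N_i}$. It satisfies $g_i(\pm1)=e_i$, and the sum of its values is $2(d_i+e_i)$. Define
$$g(\theta)=\sum_\alpha g_1(\alpha)g_2(\theta/\alpha).$$
Subtract the integral over the conic from the integral over $\mathbb C^2$. Since $\chi(\mathbb C^*)=0$, we obtain
$$(f_1\star f_2)(J(\theta))=h_1h_2+2r_1(d_2+e_2)+2r_2(d_1+e_1)-g(\theta).$$

The function $g$ is supported on $\Gamma_N$, and the sum of its values is $4(d_1+e_1)(d_2+e_2)$. Because $\Gamma_{N_1}\cap\Gamma_{N_2}=\{\pm1\}$, we have $g(\pm1)=2e_1e_2$. The map $J$ is two-to-one away from $\pm1$. It follows from (S) that $f$ is constant outside $J(\Gamma_N)$, with
$$
\begin{aligned}
r&=h_1h_2+2r_1(d_2+e_2-b_2)+2r_2(d_1+e_1-b_1),\\
d&=2(d_1+e_1)(d_2+e_2)-2e_1e_2-2b_1d_2-2b_2d_1.
\end{aligned}\tag{8}
$$

It remains to check that (7) and (8) give the series rule in (2).

*The coordinate $w$.* Subtracting the two formulas (7) from the formula for $r$ gives $r-a-b=2(e_1-b_1)(e_2-b_2)$. Thus $w=w_1w_2$.

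*The coordinate $u$.* The second formula in (8) reads $d=2d_1d_2+d_1w_2+d_2w_1$. Thus $u=w+2d=u_1u_2$.

*The coordinate $M$.* A single edge of weight $(f,b,b)$ has
$$Z=-\int_{z\ne\pm1}f-2b=r+d-2b=M. \tag{9}$$
Consider the two-edge path with weights $(f_i,b_i,b_i)$, and remove the leaf on its second edge. For forests not containing that edge, Lemma 3(a) gives the factor $r_2+d_2$. Forests containing it give the factor $-2b_2$. So this path has $Z=M_1M_2$. By Lemma 4 and (9), $M=M_1M_2$.

*The coordinate $v$.* By (1), $h_i=u_i-M_i$ and $u_i=2(d_i+e_i-b_i)$. So (8) gives
$$r=(u_1-M_1)(u_2-M_2)+r_1u_2+r_2u_1.$$
Therefore $v=r+u_1u_2-M_1M_2=u_1v_2+u_2v_1$. ∎

**Proof of Theorem A.** For generic data, $m(N)=Z(N)$. By Lemma 4, Proposition 5 and (9), this equals $M(N)$. ∎

**Proof of Theorem B.** Fix generic data on the edges of $G-e$, and give these edges the corresponding weights. Then $Z(G)$ is a linear function $\zeta$ of the weight of $e$. By (5),
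$$\zeta(1,0,0)=m(G-e),\qquad \zeta(-\delta_z,0,0)=m(G)$$
for all $z$ outside a finite set $T$.

Now choose generic data on $N$. Then (5) holds for $G[N]$, condition (6) holds, and $J(\Gamma_N)\setminus\{\pm1\}$ is disjoint from $T$. The reductions of $N$ can be carried out inside $G[N]$. They give $m(G[N])=\zeta(f,b,b)$, where
$$f=r-\sum_{z\ne\pm1}(r-f(z))\delta_z-(r-a)(\delta_1+\delta_{-1}).$$
Put $X=\zeta(-\delta_1-\delta_{-1},0,0)$ and $Y=\zeta(0,1,1)$. Since $r-a=b+c$, linearity gives
$$m(G[N])=r\,m(G-e)+d\,m(G)+b(X+Y)+cX. \tag{10}$$

The same generic data on $G-e$ also serve for the networks $P_2$ and $P_2\parallel P_2$. Their vectors are $(1,2,0,1)$ and $(1,4,0,0)$, so
$$
\begin{aligned}
X+Y&=m(G[P_2])-m(G-e)-2m(G),\\
X&=m(G[P_2\parallel P_2])-m(G-e)-4m(G).
\end{aligned}
$$
Substituting these into (10) proves the first formula. The second follows by inserting the vector of $P_\ell$, which has $c=0$. ∎

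## 5. Induced minors

For models $L'$ and $L$, write $L'\preceq L$ if $m(L')\le m(L)$ and $\operatorname{Gal}(L')$ is a subquotient of $\operatorname{Gal}(L)$. This relation is transitive.

The proof in [ADMV] specializes the data to a block diagonal matrix. We first degenerate the model itself, so that such a specialization becomes available. We need the following standard specialization principle.

**Lemma 6.** *Let $\pi:X\to Y$ be a morphism of smooth irreducible complex varieties of the same dimension. Suppose it restricts to a dominant map $\pi':X'\to Y'$ of irreducible closed subvarieties, and that $\pi$ is étale at some point of $X'$. Then $\deg\pi'\le\deg\pi$, and the Galois group of $\pi'$ is a subquotient of that of $\pi$.*

*Proof.* The map $\pi$ is étale at all points of a dense open subset of $X'$. So $\pi'$ is generically finite, and a general point of $Y'$ has $\deg\pi'$ preimages in $X'$ at which $\pi$ is étale. By the inverse function theorem, all nearby points of $Y$ have at least that many preimages. This proves the inequality.

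The local rings $A=\mathcal O_{Y,Y'}$ and $B=\mathcal O_{X,X'}$ are normal, with residue fields $\mathbb C(Y')$ and $\mathbb C(X')$. By Zariski's main theorem, $B$ is the localization of the integral closure of $A$ in $\mathbb C(X)$ at a maximal ideal.

Let $\bar A$ be the integral closure of $A$ in the Galois closure of $\mathbb C(X)/\mathbb C(Y)$. Choose a maximal ideal $\mathfrak m$ of $\bar A$ above that ideal. Then $\bar A/\mathfrak m$ contains $\mathbb C(X')$. By the decomposition group theorem [B, Ch. V, §2.2, Theorem 2], the field $\bar A/\mathfrak m$ is Galois over $\mathbb C(Y')$, and its Galois group is a quotient of the stabilizer of $\mathfrak m$. The Galois group of $\pi'$ is a further quotient. ∎

**Proposition 7.** *Let $G=(V,E)$ be connected with $|V|\ge3$, and let $ij\in E$. Let $H$ be either $G/ij$ or $G-j$, assuming in the second case that $H$ is connected. Then $\Lambda_H\preceq\Lambda_G$.*

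*Proof.* In both cases, take $V\setminus j$ as the vertex set of $H$. Put $W=\mathbb C^{V\setminus j}/\mathbb C(1,\dots,1)$. The functions $y_k=x_i-x_k$, for $k\ne i,j$, are coordinates on $W$.

Let $\xi$ be one more coordinate. For $\varepsilon\ne0$, identify $W\oplus\mathbb C$ with $\mathbb C^V/\mathbb C(1,\dots,1)$ by
$$x_j=x_i+\varepsilon\xi\quad\text{(contraction)},\qquad x_j=x_i+\varepsilon^{-1}\xi\quad\text{(deletion)}.$$

We define a basis $(Q_e(\varepsilon))_{e\in E}$ of $\Lambda_G$. Put $Q_e=q_e$ if $j\notin e$. Put $Q_{ij}=\xi^2$, which is $q_{ij}$ times a power of $\varepsilon$. For each neighbour $k\ne i$ of $j$, put
$$Q_{jk}=\begin{cases}
q_{jk}=(y_k+\varepsilon\xi)^2&\text{for contraction, if }ik\notin E,\\[2pt]
\varepsilon^{-1}(q_{jk}-q_{ik})=2\xi y_k+\varepsilon\xi^2&\text{for contraction, if }ik\in E,\\[2pt]
\varepsilon(q_{jk}-q_{ij})=2\xi y_k+\varepsilon y_k^2&\text{for deletion.}
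\end{cases}$$
These forms on $W\oplus\mathbb C$ are polynomial in $\varepsilon$. At $\varepsilon=0$ they consist of the standard basis of $\Lambda_H$, the form $\xi^2$, and forms $2\xi y_k$ for certain distinct $k$. In particular, they remain linearly independent and span a model $L_0$.

For $\lambda\in\mathbb C^E$, put $F(\lambda,\varepsilon)=\det\sum_e\lambda_eQ_e(\varepsilon)$. On $X=\{F\ne0\}$, define
$$\pi:X\to\mathbb C^E\times\mathbb C,\qquad \pi(\lambda,\varepsilon)=(\nabla_\lambda\log F,\ \varepsilon).$$
The changes of coordinates and of basis above are invertible over $\mathbb C[\varepsilon,\varepsilon^{-1}]$. The change of coordinates multiplies the determinant by a factor independent of $\lambda$. So, over $\varepsilon\ne0$, the map $\pi$ is isomorphic to $\varphi_{\Lambda_G}\times\mathrm{id}_{\mathbb C^*}$. It therefore has degree $m(\Lambda_G)$ and Galois group $\operatorname{Gal}(\Lambda_G)$.

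Let $X'\subset X$ consist of the points with $\varepsilon=0$ whose form is $K+\xi^2$, with $K\in\Lambda_H^\circ$. The inverse matrix is $K^{-1}\oplus1$. So at such a point, the coordinates of $\nabla_\lambda\log F$ are $\varphi_{\Lambda_H}(K)$ on $\Lambda_H$, $1$ on $\xi^2$, and $0$ on each $2\xi y_k$. Thus $\pi|_{X'}$ is a copy of $\varphi_{\Lambda_H}$, mapping dominantly to an affine subspace $Y'$.

If $K$ is real positive definite, then so is $K+\xi^2$, and $\varphi_{L_0}$ is étale there. The Jacobian of $\pi$ is block triangular, so $\pi$ is étale there too. Lemma 6 now applies. ∎

Let $\widehat G$ be the graph obtained by adding a vertex $0$ adjacent to all vertices of $G$. Setting $x_0=0$ identifies $\Lambda_{\widehat G}$ with the span of the $x_i^2$ and the $x_ix_j$ for $ij\in E$. Hence, as observed in [CMS],
$$\Lambda_{\widehat G}\cong L_G. \tag{11}$$

**Proof of Theorem D.** A connected induced minor $H$ of $G$ is obtained by contractions from a connected induced subgraph $G'$. Delete the vertices outside $G'$ in order of decreasing distance from $G'$. Every intermediate graph is connected, so Proposition 7 gives $\Lambda_H\preceq\Lambda_G$.

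If $G$ is not chordal, it has $C_4$ as an induced minor. Hence $m(\Lambda_G)\ge m(\Lambda_{C_4})=4$. Together with the known chordal case, this proves part 1.

Since $G=\widehat G-0$, monotonicity and (11) give $m(\Lambda_G)\le m(\Lambda_{\widehat G})=m(G)$. This proves part 2. ∎

For Theorem C we need one Galois group. The analogous statement for the discrete four-cycle appears in [GMS].

**Lemma 8.** $\operatorname{Gal}(C_4)=\mathfrak S_5$.

*Proof.* We have $m(C_4)=5$. The monodromy group is transitive because $L_{C_4}^\circ$ is irreducible. Since $5$ is prime, it suffices to find a transposition.

For the cycle $1234$, take data with unit diagonal, $S_{12}=p$, $S_{34}=q$ and $S_{23}=S_{14}=0$. Put $t=pq$. The completions are
$$\Sigma=\begin{pmatrix}1&p&z&0\\p&1&0&y\\z&0&1&q\\0&y&q&1\end{pmatrix},\qquad \det\Sigma=(1-p^2)(1-q^2)-y^2-z^2+y^2z^2-2tyz.$$
The likelihood equations $(\Sigma^{-1})_{13}=(\Sigma^{-1})_{24}=0$ say that $(y,z)$ is a critical point of $\det\Sigma$ with nonzero value. Direct substitution gives these critical points:

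| critical points | $\det\Sigma$ | Hessian determinant |
|---|---|---|
| $y=z=0$ | $(1-p^2)(1-q^2)$ | $4(1-t^2)$ |
| $y=z=\pm\sqrt{1+t}$ | $-(p+q)^2$ | $-16(1+t)$ |
| $y=-z=\pm\sqrt{1-t}$ | $-(p-q)^2$ | $-16(1-t)$ |

Take $p=2$ and $q=t/2$, and let $t$ traverse the circle $|t-1|=1/2$. Along this loop the table gives five distinct nondegenerate solutions with $\det\Sigma\ne0$. Since the degree is five, they account for all sheets of $\varphi_{L_{C_4}}$ near the loop. The monodromy exchanges the last two solutions and fixes the other three. ∎

**Proof of Theorem C.** The graphs $\widehat G$ are connected, and the operation $G\mapsto\widehat G$ commutes with deleting a vertex or contracting an edge of $G$. So Proposition 7 and (11) give $L_H\preceq L_G$ for every induced minor $H$ of $G$.

If $G$ is not chordal, take $H=C_4$. By Lemma 8, $\mathfrak S_5$ is a subquotient of $\operatorname{Gal}(G)$, which is therefore not solvable. The estimated concentration matrix is a branch of $\varphi_{L_G}^{-1}$, and its entries generate $\mathbb C(L_G)$ over $\mathbb C(L_G^*)$. Adjoining the remaining entries of $S$ is a purely transcendental extension and does not change the Galois group. Hence neither this matrix nor its inverse is expressible by radicals.

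If $G$ is chordal, then $m(G)=1$ by [SU], so the estimator is rational. ∎
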